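# Variable selection and estimation in semiparametric probit modeling of longitudinal data: a doubly logarithmic threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study additive, partially linear probit models for $n$ subjects with $m$ measurements each, when every subject carries a bounded effect that may depend on its covariates in any way. How large must $m$ be for the linear coefficients to be estimable at the parametric rate? Bias corrections of fixed order need $m$ to grow as a power of $n$. We show that the answer is doubly logarithmic. If $m\le\frac1{10}\log\log n$, no estimator is uniformly root-$n$ consistent. For an absolute constant $\nu$ and $(\log\log n)^\nu\le m\le\log n$, we construct a spline estimator that is $\sqrt{nm}$-consistent and asymptotically normal, and a selection rule with the oracle property. The main step is an informative estimating function whose bias is doubly exponentially small in a power of $m$, whatever the subject effect.

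## 1. Introduction

Additive, partially linear models (APLMs) keep a linear form for some covariates and let the others act through unknown smooth functions (Stone [17]). For longitudinal data with Gaussian errors, Ma, Song and Wang [14] showed that splines give root-$n$ estimators of the linear coefficients, and that penalization has the oracle property of Fan and Li [10]. Their results hold even if the within-subject dependence is modeled incorrectly. Cheng, Zhou and Huang [6] treated marginal models with a nonlinear link. Neither paper allows the unobserved source of the dependence to confound the covariates. Yet removing such confounding is a main reason for measuring subjects repeatedly.

Let $Y_{ij}$ be the $j$th binary response of subject $i$, with covariates $\mathbf W_{ij}=(\mathbf X_{ij},\mathbf Z_{ij})\in\mathbb R^{d_1}\times[0,1]^{d_2}$. We consider the Gaussian APLM with a subject effect, observed through its sign:
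$$
Y_{ij}=1\Big\{\alpha_i+\mathbf X_{ij}^{\mathrm T}\boldsymbol\beta+\sum_{l=1}^{d_2}\eta_l(Z_{ijl})+\varepsilon_{ij}>0\Big\},\qquad i\le n,\ j\le m. \tag{1}
$$
The $\varepsilon_{ij}$ are independent $N(0,1)$ variables, independent of the effects and covariates. The law of $\alpha_i$ given the covariates is not modeled. If the latent response were observed, differencing would remove $\alpha_i$ with $m=2$. Under logistic errors, conditioning would do the same (Andersen [1]). Our goal is to find how large $m$ must be for selection and estimation at the parametric rate in model (1).

This is the incidental parameter problem of Neyman and Scott [16], and the probit model is its standard nonlinear example. For fixed $m$, Manski [15] estimated the coefficients up to scale. Chamberlain [5] showed that with $m=2$ the semiparametric information vanishes unless the errors are logistic; see Davezies, D'Haultfœuille and Mugnier [7] for longer panels. For growing $m$, first-order bias corrections require $m\gg n^{1/3}$ (Hahn and Newey [12], Fernández-Val [11], Li, Lindsay and Waterman [13]). Corrections of higher order reduce the power of $n$ (Dhaene and Jochmans [8], Bonhomme, Jochmans and Weidner [3]).

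The closest earlier idea is functional differencing (Bonhomme [2]), which seeks estimating functions that are unbiased for every $\alpha_i$. Dhaene and Weidner [9] developed an approximate version that applies to the probit model. Note that even a bias of order $e^{-cm}$ would require $m$ of order $\log n$.

We show that far fewer measurements suffice. The smallest $m$ that permits root-$n$ estimation lies between a multiple and a fixed power of $\log\log n$. To our knowledge, both bounds are new even without the additive components. We do not determine the exact power.

The gain comes from the $2^m$ possible records of a subject. Products of differences of responses have means that are Laplace transforms in $\alpha_i$, up to a common factor. The transformed kernels have singularities at subset sums of the linear predictors. When the covariates vary continuously, these sums are exponentially dense, so exponentially many moments of a kernel can be cancelled. Moment matching and its polynomial dual are familiar from mixture estimation (Wu and Yang [19]). The difficulty here is to cancel so many moments without inflating the variance.

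Section 2 defines the estimator and Section 3 states its properties. Section 4 constructs the estimating function, and Section 5 is a discussion. The Appendix contains the proofs.

## 2. Spline estimation and selection

Write $g_0(\mathbf W)=\mathbf X^{\mathrm T}\boldsymbol\beta+\sum_l\eta_l(Z_l)$. We approximate each $\eta_l$ by a linear spline with integral zero on $J=\lceil n^{3/10}\rceil$ equal intervals, using an $L_2[0,1]$-orthonormal basis. Let $\boldsymbol\theta\in\mathbb R^p$ collect the linear and spline coefficients, so that $p=O(n^{3/10})$. Let $g_{\boldsymbol\theta}$ be the corresponding predictor, and write $\{g_{\boldsymbol\theta}(\mathbf W_{ij})\}_{j\le m}=\mathbf D_i\boldsymbol\theta$.

Let $c_*,C_*,A$ be the constants of Section 3.1. The convex set $\Theta$ consists of those $\boldsymbol\theta$ whose linear part has norm at most $C_*$, with $\theta_1\ge c_*$, and whose splines are $C_*$-Lipschitz.

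From $\mathbf D_i\boldsymbol\theta$ and the responses of subject $i$, Section 4 constructs a score $\boldsymbol\psi_i\in\mathbb R^m$ and two $m\times m$ matrices $\widehat{\boldsymbol\Gamma}_i$ and $\dot{\boldsymbol\psi}_i$. The first matrix acts as an inverse working covariance. The second estimates the derivative of the mean score. The estimator has three steps.

1. Let $\boldsymbol\theta^{(0)}$ be obtained by maximizing the likelihood of the first subject over $(\alpha_1,\boldsymbol\theta)\in[-A,A]\times\Theta$.

2. For $r=1,\dots,\lceil\log n\rceil$, take $\lfloor n/\log^2n\rfloor$ new subjects, evaluate their scores at $\boldsymbol\theta^{(r-1)}$, and put
$$
\boldsymbol\theta^{(r)}=\operatorname{Proj}_\Theta\Big\{\boldsymbol\theta^{(r-1)}+\Big(\sum_i\mathbf D_i^{\mathrm T}\widehat{\boldsymbol\Gamma}_i\mathbf D_i\Big)^{-1}\sum_i\mathbf D_i^{\mathrm T}\boldsymbol\psi_i\Big\}. \tag{2}
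$$
Call the last iterate $\widetilde{\boldsymbol\theta}$.

3. Evaluate the scores of the remaining $n_1=n\{1-o(1)\}$ subjects at $\widetilde{\boldsymbol\theta}$, and put
$$
\widehat{\boldsymbol\theta}=\widetilde{\boldsymbol\theta}+\widehat{\mathbf H}^{-1}\sum_i\mathbf D_i^{\mathrm T}\boldsymbol\psi_i,\qquad
\widehat{\mathbf H}=\sum_i\mathbf D_i^{\mathrm T}\dot{\boldsymbol\psi}_i\mathbf D_i. \tag{3}
$$

A step with a singular matrix is skipped. The vector $\widehat{\boldsymbol\theta}$ gives $\widehat{\boldsymbol\beta}$ and the $\widehat\eta_l$. With $\mathbf e_l$ the $l$th unit vector, the sandwich standard error of $\widehat\beta_l$ is defined by $s_l^2=\sum_i(\mathbf e_l^{\mathrm T}\widehat{\mathbf H}^{-1}\mathbf D_i^{\mathrm T}\boldsymbol\psi_i)^2$.

To select variables, we threshold: $\widehat{\mathcal S}=\{1\}\cup\{l:|\widehat\beta_l|>\lambda_n\}$. Let $\widehat{\boldsymbol\beta}^{\mathrm P}$ be obtained by repeating the three steps with only the linear covariates in $\widehat{\mathcal S}$.

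## 3. Asymptotic properties of the estimators

We write $\Phi$ and $\phi$ for the standard normal distribution function and density, $|\cdot|$ for the Euclidean norm, and $\widetilde{\mathbf W}$ for all covariates except $X_1$.

### 3.1. Assumptions

Fix $d_1,d_2$, positive constants $c_*,C_*,A$, and $0<w\le1$.

- **(A1)** Subjects are independent and identically distributed. Within a subject, $\mathbf W_{i1},\dots,\mathbf W_{im}$ are independent copies of $\mathbf W$, with $|\mathbf X|\le C_*$. The effect satisfies $|\alpha_i|\le A$, and its conditional law given the covariates is otherwise arbitrary.
- **(A2)** $|\boldsymbol\beta|\le C_*$, $\beta_1\ge c_*$, $\int_0^1\eta_l=0$ and $|\eta_l'|,|\eta_l''|\le C_*$.
- **(A3)** If $g=\mathbf X^{\mathrm T}\mathbf b+\sum_lf_l(Z_l)$, with $\int_0^1f_l=0$ and $|\mathbf b|^2+\sum_l\int_0^1f_l^2=1$, then $c_*\le\operatorname{Var}g\le Eg^2\le C_*$.
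- **(A4)** Given $\widetilde{\mathbf W}$, the covariate $X_1$ has a density bounded by $C_*$, and the density of $g_0(\mathbf W)$ is at least $c_*$ on $[-2w,2w]$.
- **(A5)** $(\log\log n)^\nu\le m\le\log n$, where $\nu=10^4$.

Assumptions (A3) and (A4) hold if $\mathbf W$ has a density bounded above and below on a box whose $X_1$ side is wide enough. They also allow the other linear covariates to be discrete. The distribution of $\mathbf W$ is unknown and need not be smooth. Limits below hold along every sequence of models satisfying the assumptions with the same constants.

### 3.2. A lower bound

**Theorem 1.** *Fix a covariate law, $\boldsymbol\beta$ and $\eta_1,\dots,\eta_{d_2}$ satisfying (A1)–(A4), and fix $l\le d_1$. Suppose that $m\le\frac1{10}\log\log n$, and let*
$$
\delta_n=n^{-1/2}(\log n)^{1/40}.
$$
*There are two conditional laws for the subject effects, supported on $[-A,A]$, such that the distributions of the data under $\boldsymbol\beta$ with the first, and under $\boldsymbol\beta+\delta_n\mathbf e_l$ with the second, have total variation distance tending to zero.*

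**Remark 1.** Hence no estimator of $\beta_l$ is uniformly root-$n$ consistent near $\boldsymbol\beta$, even if the additive components and the covariate law are known. Taking $\beta_l=0$ shows that no selection rule can detect a coefficient of size $\delta_n$.

### 3.3. Asymptotic properties for the unpenalized estimators

Put
$$
k=\lfloor m^{1/\nu}\rfloor,\qquad K=k^k.
$$
Under (A5), $K\ge(\log n)^2$ and $e^{k^3}=n^{o(1)}$ for large $n$. Let $\boldsymbol\theta^*\in\Theta$ consist of $\boldsymbol\beta$ and the centered linear interpolants of the $\eta_l$. Then $\sup|g_{\boldsymbol\theta^*}-g_0|\le CJ^{-2}$. Here and below, $c$ and $C$ denote positive constants that depend only on those of Section 3.1.

The next theorem concerns one subject. Fix candidate predictors $\mathbf u=\mathbf D_i\boldsymbol\theta$ with $\boldsymbol\theta\in\Theta$, and fix $|\alpha|\le A$. Let $E_{\boldsymbol\Delta}$ refer to independent responses with success probabilities $\Phi(\alpha+u_t+\Delta_t)$, $t\le m$. Section 4 defines when $\mathbf u$ is *usable*. It also defines matrices $\mathbf 0\preceq\boldsymbol\Gamma(a)\preceq C\mathbf I$ and a pilot estimate $\widehat\alpha$, with $\widehat{\boldsymbol\Gamma}=\boldsymbol\Gamma(\widehat\alpha)$.

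**Theorem 2.** *Assume (A1)–(A5), and let $n$ be large. If $|\boldsymbol\theta-\boldsymbol\theta^*|\le k^{-5}$, then $\mathbf u$ is usable with probability at least $1/2$. For usable $\mathbf u$, the entries of $\boldsymbol\psi$ and $\dot{\boldsymbol\psi}$ are bounded by $e^{k^3}$. With $\mathbf L=\partial E_{\boldsymbol\Delta}\boldsymbol\psi/\partial\boldsymbol\Delta^{\mathrm T}$ at $\boldsymbol\Delta=\mathbf 0$, the following hold for every $|\alpha|\le A$:*

*(i) $|E_0\boldsymbol\psi|+\|E_0\dot{\boldsymbol\psi}-\mathbf L\|\le e^{-K/2}$.*

*(ii) If $\|\boldsymbol\Delta\|_\infty\le k^{-3}$, then*
$$
|E_{\boldsymbol\Delta}\boldsymbol\psi-E_0\boldsymbol\psi-\boldsymbol\Gamma(\alpha)\boldsymbol\Delta|\le C|\boldsymbol\Delta|/k,\qquad
\|E_{\boldsymbol\Delta}\widehat{\boldsymbol\Gamma}-\boldsymbol\Gamma(\alpha)\|\le C/k.
$$

*(iii) $E_0(\mathbf a^{\mathrm T}\boldsymbol\psi)^2\le C|\mathbf a|^2$ for all $\mathbf a\in\mathbb R^m$.*

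The bias in (i) is smaller than every power of $1/n$. This leads to the main result.

**Theorem 3.** *Under (A1)–(A5), for each $l\le d_1$,*
$$
(\widehat\beta_l-\beta_l)/s_l\to N(0,1)\quad\text{in distribution},
$$
*and $c\le nm\,s_l^2\le C$ with probability tending to one. Moreover, $\int_0^1(\widehat\eta_l-\eta_l)^2=O_P(n^{-2/3})$ for each $l\le d_2$.*

**Remark 2.** The rate $(nm)^{-1/2}$ is the one available when all the $\alpha_i$ and $\eta_l$ are known. The upper limit in (A5) only fixes the regime of interest. For larger $m$, using $\lfloor\log n\rfloor$ measurements per subject retains root-$n$ consistency. The splines are undersmoothed because the target is $\boldsymbol\beta$.

### 3.4. Sampling properties for the selected estimators

**Theorem 4.** *Let $\mathcal S=\{l:\beta_l\ne0\}$. Assume (A1)–(A5), $\sqrt{nm}\,\lambda_n\to\infty$ and $\min_{l\in\mathcal S}|\beta_l|\ge2\lambda_n$. With probability tending to one, $\widehat{\mathcal S}=\mathcal S$ and $\widehat{\boldsymbol\beta}^{\mathrm P}$ equals the estimator computed with $\mathcal S$ known. Its components in $\mathcal S$ satisfy the conclusions of Theorem 3.*

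## 4. Implementation

Fix one subject and its candidate predictors $\mathbf u$. Put
$$
N=k^{50},\qquad \Omega=N^k=K^{50},\qquad I=[-5,5].
$$
Let $\chi$ be the cubic B-spline probability density on $[-1,1]$, and write $\chi_b(v)=b\chi(bv)$.

A *contrast* is a statistic $\sum_tq_tY_t$ with $\sum_tq_t=0$. Its *kernel* is the compactly supported function
$$
\kappa(v)=e^{-v^2/2}\sum_{t:u_t>v}q_t .
$$
Since $\phi(\alpha+v)=\phi(\alpha)e^{-\alpha v-v^2/2}$, the contrast has $E_0$-mean $\phi(\alpha)\int e^{-\alpha v}\kappa(v)\,dv$. A product of $k$ contrasts on disjoint sets of measurements therefore has mean
$$
\phi(\alpha)^k\int e^{-\alpha s}\kappa(s)\,ds, \tag{4}
$$
where $\kappa$ is now the convolution of their kernels. We extend kernels linearly to sums of such products.

A contrast *matches* a target kernel if it satisfies the convex constraints stated after Lemma A.1. These involve only $\mathbf u$, and they make its kernel close to the target. We use the match of least Euclidean norm.

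Split the measurements by index into disjoint blocks. One pilot block, one residual block and four scale blocks have size $\lfloor m/8\rfloor$ each. A further $k-1$ multiplier blocks and $k$ correction blocks have size $\lfloor m/(8k)\rfloor$ each.

*Pilot.* Solve $\sum_t\{Y_t-\Phi(a+u_t)\}=0$ on the pilot block and truncate to $[-A,A]$. Call the result $\widehat\alpha$.

*Residuals.* Take the measurements of the residual block with $|u_t|\le w$. On them, let $\boldsymbol\Pi^\perp$ project onto the orthogonal complement of the polynomials in $u_t$ of degree at most $N^2$. Extend it by zero to an $m\times m$ matrix, and put $\mathbf R=\boldsymbol\Pi^\perp\mathbf Y$.

*Scale.* Residuals carry almost no information on the overall scale of the predictor, so we add one statistic. Let $h_j(v)=\chi_{2/w}(v-jw/2)$. On the four scale blocks, let $F_1,F_{-1},F_0,F_0'$ match $h_1,h_{-1},h_0,h_0$, and put
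$$
S=F_1F_{-1}-F_0F_0'.
$$
Let $\mathbf s(a)$ be the gradient of $E_{\boldsymbol\Delta}S$ at $\boldsymbol\Delta=\mathbf 0$ when $\alpha=a$.

*Multipliers.* On each multiplier block, take the contrast that matches $\chi_k$. Let $M_j$ be the product of the first $j$ of them, and put $\mu(a)=\phi(a)\int e^{-av}\chi_k(v)\,dv$.

*Corrections.* An *elementary product* is $\prod_{j=1}^k(Y_{t_j}-Y_{t_j'})$, where $t_j,t_j'$ belong to the $j$th correction block and the kernel of the product is supported in $I$. For a real measure $r$ on $I$, let $\mathcal C(r)$ be a linear combination of elementary products whose kernel has the same moments as $r$ up to order $K-k$. We choose it to minimize the $\ell_1$ norm of the coefficients, breaking ties by Euclidean norm. This is a convex program of size $n^{o(1)}$.

From $SM_{k-2}$, and from each entry of $\mathbf RM_{k-1}$, subtract $\mathcal C(r)$, where $r$ is the kernel of that statistic. Call the results $V_S$ and $\mathbf V_R$. With $\mathbf P_a=\operatorname{diag}\{\phi(a+u_t)\}$, define
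$$
\boldsymbol\psi=\frac{\mathbf P_{\widehat\alpha}\mathbf V_R}{\mu(\widehat\alpha)^{k-1}}+\frac{m\,\mathbf s(\widehat\alpha)V_S}{\mu(\widehat\alpha)^{k-2}},\qquad
\boldsymbol\Gamma(a)=\mathbf P_a\boldsymbol\Pi^\perp\mathbf P_a+m\,\mathbf s(a)\mathbf s(a)^{\mathrm T}. \tag{5}
$$

Let $V$ be any of the corrected statistics. The derivative $\partial E_{\boldsymbol\Delta}V/\partial\Delta_t$ at zero also has the form (4). Its kernel $r_t$ is the measure obtained by replacing, in each product that contains $Y_t$, the kernel of that factor by $q_te^{-u_t^2/2}\delta_{u_t}$. The $t$th column of $\dot{\boldsymbol\psi}$ is given by the formula for $\boldsymbol\psi$, with each $V$ replaced by $\mathcal C(r_t)$.

We call $\mathbf u$ *usable* if all the matches exist and inequality (A.5) below holds. This property does not involve the pilot or residual blocks. If $\mathbf u$ is not usable, we set $\boldsymbol\psi$, $\dot{\boldsymbol\psi}$ and $\widehat{\boldsymbol\Gamma}$ to zero.

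## 5. Discussion

Theorems 1 and 3 locate the incidental parameter threshold of the probit APLM on the scale of $\log\log n$. Above it, subject effects that depend arbitrarily on the covariates cost nothing in rate, and variable selection has the oracle property. Below it, root-$n$ inference is impossible even in the purely linear model.

Three limitations remain. First, the two bounds differ in the power of $\log\log n$. We have not optimized $\nu$, and (A5) is nonempty only for enormous $n$. The result describes what is statistically possible, so we report no simulations or data analysis. Second, we obtain the optimal rate but do not claim the efficient variance. Third, the proof uses the Gaussian link, bounded effects, and covariates that vary independently over time, one of them continuously. Other links and serially dependent covariates remain open.

## Appendix

Throughout, $n$ is large. In Sections A.2 and A.3 we use $C^km^C\le K$ and $e^{-N}\le\Omega^{-C}$ without comment. Write $\widehat f(\omega)=\int e^{-i\omega v}f(v)\,dv$. We need two standard facts.

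**(F1)** A function on a fixed interval, with supremum and Lipschitz constant at most $b$, has a compactly supported extension $f$ with $\int|\widehat f|\le Cb$ and $\int_{|\omega|>\Omega}|\widehat f|\le Cb\,\Omega^{-1/2}$. This follows from Plancherel's identity and the Cauchy–Schwarz inequality.

**(F2)** A polynomial $P$ of degree at most $d$ on $[-1,1]$ satisfies
$$
\sup|P'|\le d^2\sup|P|,\qquad \sup|P|\le(d+1)\Big(\tfrac12\int|P|^2\Big)^{1/2},
$$
and $|P(x)|\le(2|x|)^d\sup_{[-1,1]}|P|$ for real $|x|\ge1$. These are the inequalities of Markov, Nikolskii and Chebyshev; see Borwein and Erdélyi [4].

### A.1. Proof of Theorem 1

Put $\rho=(\log n)^{1/3}$ and $\gamma=C_1m4^m/\rho$, with $C_1$ a large constant. Then $\gamma\to0$. For one subject, let $u_t=g_0(\mathbf W_{it})$ and
$$
\pi_T(a)=\prod_{t\in T}\Phi(a+u_t),\qquad T\subset\{1,\dots,m\}.
$$
Call the design *separated* if the sums $\sum_{t\in T}u_t$ over distinct sets $T$ differ by at least $\gamma$. The $u_t$ are independent with bounded density, so separation fails with probability at most $C4^m\gamma$.

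Let $U$ be the uniform law on $[-A,A]$. We claim that, for a separated design, the Gram matrix $\mathbf G$ of the $\pi_T$ in $L_2(U)$ has smallest eigenvalue at least $n^{-1/4}$.

Let $f=\sum_Tc_T\pi_T$ with $\max|c_T|=1$. For $c_T\ne0$, put $\ell_T=\log|c_T\pi_T|$. Since $\phi(x)/\Phi(x)=-x+O(1/|x|)$ as $x\to-\infty$,
$$
\ell_T'(a)=-|T|a-\sum_{t\in T}u_t+O(m/\rho),\qquad a\in[-2\rho,-\rho].
$$
For $T\ne T'$, it follows that $|\ell_T'-\ell_{T'}'|\ge\gamma/2$ on this interval. The set where $|\ell_T-\ell_{T'}|\le(m+1)\log2$ for some pair thus has measure at most $Cm4^m/\gamma<\rho$. At a point $z$ outside that set, the largest term of $f$ is at least twice the sum of the others in absolute value. Hence $|f(z)|\ge1/E$, where $E=\exp(Cm\rho^2)$.

The function $f$ is entire. After enlarging $C$, it is bounded by $E$ on the complex disc of radius $8\rho$. Let $P$ be its Taylor polynomial of degree $d-1$, where $d=\lceil C_2m\rho^2\rceil$ and $C_2$ is large. Then
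$$
|f(x)-P(x)|\le2E\{|x|/(8\rho)\}^d,\qquad |x|\le2\rho .
$$
So $|P(z)|\ge1/(2E)$, and (F2) gives $\|P\|_{L_2(U)}\ge(2Ed)^{-1}\{A/(4\rho)\}^d$. On $[-A,A]$, the Taylor remainder is at most half of this bound. Therefore
$$
\|f\|_{L_2(U)}\ge\exp(-Cm\rho^2\log\rho)\ge2^{m/2}n^{-1/8},
$$
which proves the claim.

Under $\boldsymbol\beta+\delta_n\mathbf e_l$, give the effect the law $U$. Let $b_T$ be the resulting value of $E\prod_{t\in T}Y_t$ given the design, minus $\int\pi_T\,dU$. Then $|b_T|\le Cm\delta_n$ and $b_\emptyset=0$. For a separated design, put $\xi=\sum_T(\mathbf G^{-1}\mathbf b)_T\pi_T$. This function satisfies
$$
\int\xi\pi_T\,dU=b_T,\qquad |\xi|\le C2^mn^{1/4}m\delta_n<1.
$$
Under $\boldsymbol\beta$, give the effect the law $(1+\xi)\,dU$ if the design is separated, and the law $U$ otherwise.

For separated designs, the two laws of the responses are identical. For the others, their Kullback–Leibler divergence is at most $Cm\delta_n^2$, by convexity. The divergence for the whole sample is therefore at most
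$$
Cn\,4^m\gamma\,m\delta_n^2\le Cm^2(\log n)^{(\log16)/10+1/20-1/3}\to0 .
$$
Pinsker's inequality completes the proof. ∎

### A.2. Proof of Theorem 2

For $f$ on $[-\varrho,\varrho]$, put $\|f\|_*=\sup|f|+\varrho\operatorname{Lip}(f)$.

**Lemma A.1.** *Let $u_1,\dots,u_L$ be independent and uniform on $[-\varrho,\varrho]$, with $\varrho\le1$ and $L\ge N^{170}$. With probability at least $1-e^{-k}$, the following holds for all $|\xi|\le\Omega$ and all Lipschitz $f$. Put $b=\varrho\|f\|_*$. There are weights $q_t$, real if $\xi=0$ and $f$ is real, such that the measure $e=\sum_tq_t\delta_{u_t}-f(u)e^{i\xi u}\,du$ satisfies:*

*(a) $\int de=0$, $\max|q_t|\le Cb/L$ and $\sum|q_t|\le Cb$;*

*(b) $|\int g(u)e^{-i\omega u}\,de|\le CbN^{-3}\|g\|_*$ for all $|\omega|\le\Omega$ and all Lipschitz $g$;*

*(c) $|\int G\,de|\le Cb\,e^{-N}$ whenever $G'(u)=e^{-i\xi u}h(u)$, with $h$ entire and $|h|\le e^{3N}$ on the disc of radius $2$.*

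*Proof.* By rescaling we may take $\varrho=1$. Put $\mathcal E(g)=(2/L)\sum_tg(u_t)-\int_{-1}^1g$. Hoeffding's inequality on a grid shows that, with the stated probability, $|\mathcal E(e^{i\tau u})|\le N^{-80}$ for all $|\tau|\le3\Omega$. By (F1),
$$
|\mathcal E(ge^{i\tau u})|\le CN^{-80}\|g\|_*,\qquad |\tau|\le2\Omega. \tag{A.1}
$$

If $|\xi|\le N^7$, let $\mathcal V$ be the polynomials of degree at most $N^8$. Otherwise, let $\mathcal V$ consist of the functions $c+P(u)e^{-i\xi u}$ with $\deg P\le N^2$. In the second case, integration by parts and (F2) give $|\int Pe^{-i\xi u}|\le C\|P\|_2/N$, so the two summands are nearly orthogonal. In both cases, (F2) shows that every $v\in\mathcal V$ can be written as $v_0+v_1e^{-i\xi u}$ with
$$
\|v_0\|_*+\|v_1\|_*\le N^{25}\|v\|_2 .
$$

By (A.1), the empirical and $L_2$ squared norms on $\mathcal V$ are within a factor $2$ of each other. Hence there is $v\in\mathcal V$ such that
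$$
\frac2L\sum_t\overline{v(u_t)}\,\widetilde v(u_t)=\mathcal E(fe^{i\xi u}\widetilde v)\qquad\text{for all }\widetilde v\in\mathcal V.
$$
It satisfies $\|v\|_2\le CN^{-55}b$, and so $\sup|v|\le CN^{-30}b$. Take $q_t=(2/L)\{f(u_t)e^{i\xi u_t}-\overline{v(u_t)}\}$. Then $e$ annihilates $\mathcal V$, and (a) and (b) follow.

For (c), expand $G'$ in a Taylor series in the first case, and expand $h$ in the second. Truncation and integration give an element of $\mathcal V$ within $e^{-N}$ of $G$. ∎

Let $g$ be a target kernel of the form $e^{i\xi v}$ times a $C^2$ function supported in $[-\varrho,\varrho]$. We say that a contrast *matches* $g$ if it uses only measurements with $|u_t|\le\varrho$ and satisfies (a)–(c) for
$$
f(v)e^{i\xi v}=-\{e^{v^2/2}g(v)\}'.
$$
In scale blocks we take $\varrho=w$ and $L=\lfloor cm\rfloor$. In multiplier blocks we take $\varrho=1/k$ and $L=\lfloor cm/k^2\rfloor$.

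For any contrast,
$$
\kappa'=-\sum_tq_te^{-u_t^2/2}\delta_{u_t}-v\kappa,
$$
so $\|\kappa\|_1+\|\kappa'\|_{TV}\le C\sum|q_t|$. For a match, $\widehat\kappa(\omega)-\widehat g(\omega)=\int G_\omega\,de$, where $G_\omega(u)=\int_0^ue^{-i\omega v-v^2/2}dv$. Also,
$$
i\omega G_\omega(u)=1-e^{-i\omega u-u^2/2}-\int_0^uve^{-i\omega v-v^2/2}\,dv .
$$
Thus (c) and (b) give, respectively,
$$
|\widehat\kappa-\widehat g|\le Cb\,e^{-N}\quad(|\omega-\xi|\le N),\qquad
|\omega||\widehat\kappa-\widehat g|\le CbN^{-3}\quad(|\omega|\le\Omega). \tag{A.2}
$$

Write $\langle\xi\rangle=k+|\xi|$. If $g(v)=\chi_k(v-v_0)e^{i\xi v}$ and $\varrho\le5/k$, then $b\le C\langle\xi\rangle$. Since $|\widehat\chi(x)|\le C(1+|x|)^{-4}$, in this case
$$
|\omega|\max(|\widehat\kappa|,|\widehat g|)\le C\langle\xi\rangle N^{-2}\qquad(|\omega-\xi|>N,\ |\omega|\le\Omega). \tag{A.3}
$$

**Regular measurements.** Suppose $\boldsymbol\theta\in\Theta$ and $|\boldsymbol\theta-\boldsymbol\theta^*|\le k^{-5}$. A bounded Lipschitz function on $[0,1]$ satisfies $\sup|f|\le C\|f\|_2^{2/3}$, so $\sup|g_{\boldsymbol\theta}-g_0|\le k^{-3}$. By (A4), the density of $u=g_{\boldsymbol\theta}(\mathbf W)$ given $\widetilde{\mathbf W}$ is at least $c$ on $[-w,w]$.

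We can therefore label each measurement *regular* with a fixed positive probability, independently of $\widetilde{\mathbf W}$. A regular $u_t$ is uniform on $[-w,w]$ and independent of $\widetilde{\mathbf W}_t$. The labels are used only in the proofs.

By Chernoff bounds, with probability $1-o(1)$:

- each scale block has $\lfloor cm\rfloor$ regular points;
- each multiplier or correction block has $\lfloor cm/k^2\rfloor\ge N^{170}$ regular points in $[-\varrho,\varrho]$, for $\varrho=1/k,\,5/k,\,6/k$;
- each correction block has a point in every subinterval of $[-8/k,8/k]$ of length $1/k$.

With probability $1-o(1)$, the conclusion of Lemma A.1 also holds for all these $O(k)$ samples. Call the intersection of these events $\mathcal A$. On $\mathcal A$, all the required matches exist.

For a polynomial $Q$ of degree at most $K$ and a measure $r$ on $I$, write
$$
r[Q]=\int Q^{(k)}dr,\qquad \|Q\|=\sup_I|Q|,\qquad \|Q\|_0=\sup_{[-3,3]}|Q|.
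$$
Let $|Q|_{\mathrm E}$ be the maximum of $|\kappa[Q]|$ over the kernels of elementary products. Put $\zeta(s)=(9-s^2)_+$, and call $Q$ *reduced* if $\int\zeta QP=0$ for all $P$ of degree less than $k$. Every $Q$ differs from a reduced polynomial by one of degree less than $k$. This difference changes neither $r[Q]$ nor $|Q|_{\mathrm E}$.

If $r^{(k)}$ is a finite measure, integration by parts, (F1) and (F2) give
$$
|r[Q]|\le CK^2\|Q\|\Big\{\sup_{|\omega|\le\Omega}|\omega|^k|\widehat r(\omega)|+\Omega^{-1/2}\|r^{(k)}\|_{TV}\Big\}. \tag{A.4}
$$

**Lemma A.2.** *On $\mathcal A$, every real reduced $Q$ of degree at most $K$ satisfies*
$$
\|Q\|\le K^{19}|Q|_{\mathrm E}. \tag{A.5}
$$

*Proof.* Let $B$ be the $k$-fold convolution of $\chi_k$. It is a density supported on $[-1,1]$, with Lipschitz constant at most $Ck^2$. Since $\widehat B\ge0$, we have $B(0)=\max B\ge1/2$.

*Step 1: subset sums are dense.* We show that every interval in $I$ of length $K^{-3}$ contains a sum $\sum_jb_j$, where $b_j\in[-6/k,6/k]$ is a value of $u_t$ from the $j$th correction block.

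Let $s$ be the midpoint of the interval. In each correction block, apply Lemma A.1 with $\varrho=6/k$, $\xi=0$ and $f=\chi_k(\cdot-s/k)$. Let $\sigma$ be the convolution of the $k$ resulting discrete measures. By (b), the Fourier transforms of $\sigma$ and $B(\cdot-s)$ differ by at most $CkN^{-3}$ for $|\omega|\le N$. They differ by at most $(CN^{-2})^k$ for $N<|\omega|\le\Omega$, and by at most $C^k$ everywhere.

Let $\tau$ be the triangular probability density on the interval. Fourier inversion gives
$$
\Big|\int\tau\,d\sigma-\int\tau B(\cdot-s)\Big|\le C\{kN^{-2}+\Omega(CN^{-2})^k+C^kK^6/\Omega\}=o(1).
$$
The second integral is at least $1/2-o(1)$. So $\sigma$ has an atom in the interval.

*Step 2: the center controls the rest.* We show that
$$
\|Q\|\le K^{10}(\|Q\|_0+3|Q|_{\mathrm E}). \tag{A.6}
$$
Put $\lambda=2k\log k$. Let $M$ be the maximum of $|Q(s)|e^{-\lambda|s|}$ on $I$, attained at $s_*$. Then $\|Q\|\le K^{10}M$. If $|s_*|\le3$, then $M\le\|Q\|_0$. Suppose that $s_*>3$; the case $s_*<-3$ is symmetric.

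By Step 1, choose $b_j$ with $s=\sum b_j\in[s_*-K^{-3},s_*]$. From the same blocks, choose values $a_j\in[b_j-2/k,b_j-1/k]$. The corresponding elementary product has a kernel supported in $[s-2,s]\subset[0,5]$. Its factors $\kappa_j=e^{-v^2/2}1_{[a_j,b_j)}$ satisfy
$$
-e^{b_j^2/2}\kappa_j'=\delta_{b_j}+\vartheta_j,\qquad
\int e^{\lambda(v-b_j)}\,d|\vartheta_j|(v)\le2e^{-\lambda/k}+Ck^{-2}\le Ck^{-2}.
$$
Integrate $Q$ against the convolution of these $k$ measures. Since $\prod_je^{b_j^2/2}\le2$,
$$
|Q(s)|\le2|Q|_{\mathrm E}+\{(1+Ck^{-2})^k-1\}Me^{\lambda s}.
$$
Markov's inequality on $[0,s_*]$ gives $|Q(s_*)-Q(s)|\le Me^{\lambda s_*}/K$. Together, these bounds yield $M\le3|Q|_{\mathrm E}$, which proves (A.6).

*Step 3: control of the center.* Fix $|s_0|\le4$ and $|\xi|\le\Omega$. In each correction block, match $\chi_k(v-s_0/k)e^{i\xi v}$ with $\varrho=5/k$. The convolution of these targets is
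$$
B_{s_0,\xi}(s)=B(s-s_0)e^{i\xi s}.
$$
Let $\kappa$ be the convolution of the $k$ matching kernels. A contrast is a linear combination of differences $Y_t-Y_{t'}$, with coefficients of no larger $\ell_1$ norm. Hence $|\kappa[Q]|\le(C\langle\xi\rangle)^k|Q|_{\mathrm E}$.

Put $r=\kappa-B_{s_0,\xi}$. Then $\|r^{(k)}\|_{TV}\le(C\langle\xi\rangle)^k$. For $|\omega-\xi|\le N$, the first bound in (A.2) gives
$$
|\omega|^k|\widehat r|\le(\langle\xi\rangle+N)^kk2^kC\langle\xi\rangle e^{-N}\le\langle\xi\rangle^k/\Omega .
$$
For the other $|\omega|\le\Omega$, (A.3) gives $|\omega|^k|\widehat r|\le2(C\langle\xi\rangle N^{-2})^k\le\langle\xi\rangle^k/\Omega$. By (A.4),
$$
|B_{s_0,\xi}[Q]|\le\langle\xi\rangle^k\{K|Q|_{\mathrm E}+K^{-22}\|Q\|\},\qquad |\xi|\le\Omega. \tag{A.7}
$$
For every $\xi$, we also have the direct bound $|B_{s_0,\xi}[Q]|\le(C\langle\xi\rangle)^k\|Q\|$.

Because $Q$ is reduced, $\zeta Q=f^{(k)}$ for a function $f$ supported in $[-3,3]$, with $\|f\|_1\le C\|Q\|_0$. Split the frequencies at $|\xi|=k$, and apply (F1) and (F2) to $\zeta Q$. This gives
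$$
\int\langle\xi\rangle^k|\widehat f|\le K^3\|Q\|_0,\qquad
\int_{|\xi|>\Omega}\langle\xi\rangle^k|\widehat f|\le K^{-22}\|Q\|_0 .
$$
Since $\int_{-4}^4B(s-s_0)\,ds_0=1$ for $|s|\le3$,
$$
f=\frac1{2\pi}\int\!\!\int_{-4}^4\widehat f(\xi)B_{s_0,\xi}\,ds_0\,d\xi .
$$
Use (A.7) for $|\xi|\le\Omega$ and the direct bound for larger $|\xi|$. We obtain
$$
\int\zeta Q^2=|f[Q]|\le C\|Q\|_0\{K^4|Q|_{\mathrm E}+K^{-19}\|Q\|\}.
$$
By Markov's inequality, $|Q|\ge\|Q\|_0/2$ on a subinterval of $[-3,3]$ of length $cK^{-2}$. The left side is therefore at least $cK^{-4}\|Q\|_0^2$. Hence
$$
\|Q\|_0\le C(K^8|Q|_{\mathrm E}+K^{-15}\|Q\|).
$$
Substituting in (A.6) and absorbing the last term proves (A.5). ∎

Thus $\mathbf u$ is usable on $\mathcal A$, which proves the first assertion of Theorem 2. From now on, fix any usable $\mathbf u$.

**Lemma A.3.** *Let $r$ be a real measure on $I$ with $|r[Q]|\le b\|Q\|$ for all $Q$ of degree at most $K$. Then $\mathcal C(r)$ exists, its coefficients have $\ell_1$ norm at most $K^{19}b$, and*
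$$
\Big|E_0\mathcal C(r)-\phi(\alpha)^k\int e^{-\alpha s}dr\Big|\le(\|r\|_{TV}+K^{19}b)e^{-K}.
$$

*Proof.* Passing to the reduced polynomial, (A.5) gives $|r[Q]|\le K^{19}b|Q|_{\mathrm E}$ for every $Q$. By the Hahn–Banach theorem, $r[Q]=\sum_\kappa c_\kappa\kappa[Q]$ for all $Q$, with $\sum|c_\kappa|\le K^{19}b$. This says that the moments agree up to order $K-k$. The Taylor polynomial of $e^{-\alpha s}$ of that degree has error at most $e^{-K}$ on $I$, and elementary kernels have $L_1$ norm at most one. ∎

**Proof of (i).** Each entry of $\mathbf R$ is a contrast with $\ell_1$ norm at most $\sqrt m$ that annihilates polynomials of degree $N^2$. The targets of the scale blocks satisfy $\widehat h_1\widehat h_{-1}=\widehat h_0^2$. Let $r_0$ be the kernel of an entry of $\mathbf R$, with $d=1$, or of $S$, with $d=2$. Taylor approximation of $G_\omega$ in the first case, and (A.2) in the second, give
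$$
|\widehat r_0(\omega)|\le C\sqrt m\,e^{-N}\quad(|\omega|\le N),\qquad \|r_0^{(d)}\|_{TV}\le C\sqrt m .
$$

Let $r$ be the kernel after multiplication by $M_{k-d}$. It is supported in $[-3,3]$, and $\|r^{(k)}\|_{TV}\le C\sqrt m\,(Ck)^k\le K^2$. Moreover, $|\omega|^k|\widehat r|\le1/\Omega$ for $|\omega|\le\Omega$. For $|\omega|\le N$, this follows from the smallness of $\widehat r_0$. For larger $|\omega|$, it follows from (A.3), applied to the $k-d$ multipliers.

By (A.4), Lemma A.3 applies with $b=CK^{-21}$. Each correction therefore satisfies
$$
\sup|\mathcal C(r)|\le CK^{-2}, \tag{A.8}
$$
and each corrected statistic has $|E_0V|\le K^Ce^{-K}$.

The derivative kernels $r_t$ are supported in $I$ and have total variation at most $K^2$. By (F2), Lemma A.3 applies to them with $b=K^{2k+2}$. So $\mathcal C(r_t)$ is bounded by $K^{2k+21}$ and has bias at most $K^{Ck}e^{-K}$.

Finally, $c\le\mu\le C$ on $[-A,A]$, and $\widehat\alpha$ is independent of all these statistics. When $E_{\boldsymbol\Delta}\boldsymbol\psi$ is differentiated, the terms arising from the law of $\widehat\alpha$ are multiplied by $E_0V$. This proves (i) and the bound $e^{k^3}$.

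**Proof of (ii) and (iii).** Let $\|\boldsymbol\Delta\|_\infty\le k^{-3}$. The pilot satisfies $|\widehat\alpha-\alpha|\le C(k^{-3}+|\bar\epsilon|)$, where $\bar\epsilon$ is a centered average of $\lfloor m/8\rfloor$ Bernoulli variables. Since $\log\mu$ is Lipschitz, Hoeffding's inequality gives
$$
E_{\boldsymbol\Delta}(\widehat\alpha-\alpha)^2\le Ck^{-6},\qquad
E_{\boldsymbol\Delta}\big[\{\mu(\alpha)/\mu(\widehat\alpha)\}^j-1\big]^2\le Ck^{-2}\quad(j\le k).
$$
By Lemma A.1(a) and (c), each multiplier contrast has mean $\mu(\alpha)+O(k^{-2})$ and variance $O(k^4/m)$. Hence, for $j<k$,
$$
E_{\boldsymbol\Delta}M_j=\mu(\alpha)^j\{1+O(1/k)\},\qquad E_{\boldsymbol\Delta}M_j^2\le C\mu(\alpha)^{2j}.
$$
The entries of $\mathbf s(a)$ and of its derivative in $a$ are $O(1/m)$. Thus $\boldsymbol\Gamma$ is bounded and Lipschitz in operator norm, which gives the second bound in (ii).

Taylor expansion gives
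$$
E_{\boldsymbol\Delta}\mathbf R-E_0\mathbf R=\boldsymbol\Pi^\perp\mathbf P_\alpha\boldsymbol\Delta+O(k^{-3}|\boldsymbol\Delta|),\qquad
E_{\boldsymbol\Delta}S-E_0S=\mathbf s(\alpha)^{\mathrm T}\boldsymbol\Delta+O(k^{-3}m^{-1/2}|\boldsymbol\Delta|).
$$
Also $|E_0\mathbf R|+|E_0S|\le Cme^{-N}$. The laws under $\boldsymbol\Delta$ and $\mathbf 0$ are within $C\sqrt m\,|\boldsymbol\Delta|$ in total variation.

Expand $E_{\boldsymbol\Delta}\boldsymbol\psi-E_0\boldsymbol\psi$ using the independence of the blocks. The two Taylor expansions contribute $\boldsymbol\Gamma(\alpha)\boldsymbol\Delta+O(|\boldsymbol\Delta|/k)$. Every other term contains $E_0\mathbf R$, $E_0S$, $E_0V$, or a correction bounded by (A.8). These terms total $O(|\boldsymbol\Delta|/K)$, which proves (ii).

For (iii), we have $E_0(\mathbf a^{\mathrm T}\mathbf P_a\mathbf R)^2\le C|\mathbf a|^2$, $E_0S^2\le C/m$ and $|\mathbf s(a)|^2\le C/m$. Combine these with the bounds for $M_j$, the pilot, and (A.8). ∎

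### A.3. Proof of Theorem 3

For a fixed $\boldsymbol\theta$, define
$$
\mathbf G(\boldsymbol\theta)=m^{-1}E\big[1\{\mathbf u\text{ usable}\}\,\mathbf D_i^{\mathrm T}\boldsymbol\Gamma(\alpha_i)\mathbf D_i\big].
$$

**Lemma A.4.** *If $\boldsymbol\theta\in\Theta$ and $|\boldsymbol\theta-\boldsymbol\theta^*|\le k^{-5}$, then $\mathbf G(\boldsymbol\theta)\succeq c\mathbf I$.*

*Proof.* Let $|\mathbf v|=1$. Write
$$
g_{\mathbf v}=\sigma g_{\boldsymbol\theta}+b+f(\widetilde{\mathbf W}),\qquad \sigma=v_1/\theta_1,\qquad Ef=0,
$$
and put $\tau^2=Ef^2$. By (A3), $\sigma^2+\tau^2\ge c$, while $\sigma,b,\tau$ are bounded. Let $\mathbf f$ be the vector of values of $f$ for one subject.

Consider the first term of $\boldsymbol\Gamma$. The function $\phi(a+u)(\sigma u+b)$ is within $Ce^{-N}$ of a polynomial of degree $N^2$ on $[-w,w]$. So it suffices to bound $|\boldsymbol\Pi^\perp\mathbf P_a\mathbf f|^2$ from below.

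A residual sum of squares can only decrease when observations are removed. We therefore keep only the regular measurements of the residual block. Their total sum of squares is at least $c\sum f_t^2$, which has expectation at least $cm\tau^2$.

Given the labels and the regular $u_t$, these $f_t$ are independent and centered. For each $a$, the squared norm of the polynomial fit thus has expectation at most $CN^2\tau^2$. The same holds for its derivative in $a$. By the one-dimensional Sobolev inequality, it also holds for the supremum over $|a|\le A$. Since $N^2=o(m)$, and usability is independent of this block,
$$
m^{-1}E\Big[1\{\text{usable}\}\inf_{|a|\le A}|\boldsymbol\Pi^\perp\mathbf P_a\mathbf D_i\mathbf v|^2\Big]\ge c\tau^2-o(1). \tag{A.9}
$$

Now consider the second term. If the predictors are multiplied by $x$, the population counterpart of the mean of $F_j$ is
$$
H_j(a,x)=x\phi(a)\int h_j(v)e^{-axv-(x^2-1)v^2/2}\,dv .
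$$
At $x=1$ we have $H_1H_{-1}=H_0^2$ for every $a$. We also have
$$
\partial_x\log H_j=1-aE(v_j)-E(v_j^2),\qquad v_j=jw/2+v_0,
$$
where $v_0$ has density proportional to $h_0(v)e^{-av}$. Taking the second difference in $j$ gives $\partial_x(H_1H_{-1}-H_0^2)=-w^2H_0^2/2$. By Lemma A.1(c),
$$
\mathbf s(a)^{\mathrm T}\mathbf 1=O(e^{-N}),\qquad
\mathbf s(a)^{\mathrm T}\mathbf u=-\tfrac12w^2H_0(a,1)^2+O(e^{-N}).
$$
Also $\{\mathbf s(a)^{\mathrm T}\mathbf f\}^2\le C|\mathbf f|^2/m$. So the second term contributes at least $c\sigma^2-C\tau^2-o(1)$ to $\mathbf v^{\mathrm T}\mathbf G\mathbf v$. Both contributions are nonnegative. Adding a small multiple of this bound to (A.9) proves the lemma. ∎

*The initial estimator.* The functions $a+g_{\boldsymbol\theta}$, with $|a|\le A$ and $\boldsymbol\theta\in\Theta$, are uniformly bounded. Their entropy in the supremum norm is $O(1/\epsilon)$. Apply Dudley's entropy bound (van der Vaart and Wellner [18]), conditionally on the first subject's covariates and effect. The centered average log-likelihood is $O_P(m^{-1/2})$ uniformly.

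The fitted predictors therefore have empirical mean squared error $O_P(m^{-1/2})$. The same entropy bound compares empirical and population squared norms, uniformly in the intercept. By (A3),
$$
|\boldsymbol\theta^{(0)}-\boldsymbol\theta^*|=O_P(m^{-1/4})=o_P(k^{-5}).
$$

*The iteration.* Condition on a current value $\boldsymbol\theta$ with $|\boldsymbol\theta-\boldsymbol\theta^*|\le k^{-5}$. For a new subject, the error in the predictors is
$$
\boldsymbol\Delta_i=\mathbf D_i(\boldsymbol\theta^*-\boldsymbol\theta)+\mathbf r_i,\qquad \|\mathbf r_i\|_\infty\le CJ^{-2},\qquad \|\boldsymbol\Delta_i\|_\infty\le k^{-3}.
$$
Theorem 2, (A3) and the Cauchy–Schwarz inequality give
$$
m^{-1}E\mathbf D_i^{\mathrm T}\boldsymbol\psi_i=\mathbf G(\boldsymbol\theta^*-\boldsymbol\theta)+O(|\boldsymbol\theta^*-\boldsymbol\theta|/k+J^{-2}),\qquad
m^{-1}E\mathbf D_i^{\mathrm T}\widehat{\boldsymbol\Gamma}_i\mathbf D_i=\mathbf G+O(1/k).
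$$
The rows of $\mathbf D_i$ have squared norm $O(p)$, and all scores are bounded by $n^{o(1)}$. By Chebyshev's inequality, the two sample averages in (2) deviate from their means by at most
$$
n^{o(1)}(p/n)^{1/2}\le n^{-0.35+o(1)}\qquad\text{and}\qquad n^{o(1)}p\,n^{-1/2}\le n^{-0.2+o(1)},
$$
respectively. A union bound over the steps changes only the $o(1)$ terms.

Projection onto $\Theta$ does not increase the distance to $\boldsymbol\theta^*$. By Lemma A.4, with probability tending to one, every step satisfies
$$
|\boldsymbol\theta^{(r)}-\boldsymbol\theta^*|\le e^{-1}|\boldsymbol\theta^{(r-1)}-\boldsymbol\theta^*|+n^{-0.35+o(1)} .
$$
The iterates thus stay within $k^{-5}$ of $\boldsymbol\theta^*$, and $|\widetilde{\boldsymbol\theta}-\boldsymbol\theta^*|\le n^{-0.35+o(1)}$.

*The last step.* Condition on such a $\widetilde{\boldsymbol\theta}$. Now $E|\boldsymbol\Delta_i|^2\le n^{-0.7+o(1)}$ and $\|\boldsymbol\Delta_i\|_\infty\le n^{-0.23}$. Put $\mathbf H=m^{-1}E\mathbf D_i^{\mathrm T}\dot{\boldsymbol\psi}_i\mathbf D_i$.

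Letting $\boldsymbol\Delta\to\mathbf 0$ in Theorem 2(ii) gives $\|\mathbf L-\boldsymbol\Gamma(\alpha)\|\le C/k$. With Theorem 2(i), this yields $\mathbf H=\mathbf G(\widetilde{\boldsymbol\theta})+O(1/k)$. Hence $\|\mathbf H^{-1}\|\le C$. As above,
$$
\widehat{\mathbf H}/(n_1m)=\mathbf H+O_P(n^{-0.2+o(1)}).
$$

Let $\boldsymbol\xi_i=\boldsymbol\psi_i-\dot{\boldsymbol\psi}_i\mathbf D_i(\boldsymbol\theta^*-\widetilde{\boldsymbol\theta})$, so that $\widehat{\boldsymbol\theta}-\boldsymbol\theta^*=\widehat{\mathbf H}^{-1}\sum_i\mathbf D_i^{\mathrm T}\boldsymbol\xi_i$. The first two derivatives in $\boldsymbol\Delta$ of the mean of any score entry are $n^{o(1)}$. By Theorem 2(i) and Taylor expansion, the conditional mean of $\boldsymbol\xi_i$ given covariates and effect has norm at most $n^{o(1)}(|\boldsymbol\Delta_i|^2+J^{-2})$. Consequently,
$$
|E\mathbf D_i^{\mathrm T}\boldsymbol\xi_i|\le n^{o(1)}(p^{1/2}n^{-0.7}+J^{-2})\le n^{-0.55+o(1)}.
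$$
The average of the $\mathbf D_i^{\mathrm T}\boldsymbol\xi_i$ is $O_P(n^{-0.35+o(1)})$, which gives the rate for $\widehat\eta_l$.

Put $\mathbf v^{\mathrm T}=\mathbf e_l^{\mathrm T}\mathbf H^{-1}$ and $\mathbf a_i=\mathbf D_i\mathbf v$. The preceding bounds give
$$
\widehat\beta_l-\beta_l=\frac1{n_1m}\sum_i\big(\mathbf a_i^{\mathrm T}\boldsymbol\xi_i-E\mathbf a_i^{\mathrm T}\boldsymbol\xi_i\big)+O_P(n^{-0.55+o(1)}). \tag{A.10}
$$

The variance of $\mathbf a_i^{\mathrm T}\boldsymbol\xi_i$ equals $E\{E_0(\mathbf a_i^{\mathrm T}\boldsymbol\psi_i)^2\}+o(1)$. This is at most $Cm$, by Theorem 2(iii) and (A3). For a lower bound, let $\mathbf x_i=\mathbf D_i\mathbf e_l$. The Fisher information in the direction $\boldsymbol\Delta=\mathbf x_i$ is at most $Cm$, so
$$
(\mathbf a_i^{\mathrm T}\mathbf L_i\mathbf x_i)^2\le Cm\,E_0(\mathbf a_i^{\mathrm T}\boldsymbol\psi_i)^2 .
$$
Here $E\mathbf a_i^{\mathrm T}\mathbf L_i\mathbf x_i=m\mathbf v^{\mathrm T}\mathbf H\mathbf e_l+o(1)=m+o(1)$. So the variance is at least $cm$.

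Finally, $E(\mathbf a_i^{\mathrm T}\boldsymbol\xi_i)^4\le n^{o(1)}p$, so Lyapunov's theorem applies to (A.10). The same fourth moment bound gives a law of large numbers for $\sum_i(\mathbf a_i^{\mathrm T}\boldsymbol\psi_i)^2$. Replacing $\mathbf H$ by $\widehat{\mathbf H}/(n_1m)$ in this sum has a negligible effect, because $\|\sum_i\mathbf D_i^{\mathrm T}\mathbf D_i\|=O_P(nm)$. Thus the ratio of $s_l^2$ to the variance of the leading term in (A.10) tends to one in probability. ∎

### A.4. Proof of Theorem 4

By Theorem 3, $\max_l|\widehat\beta_l-\beta_l|=O_P\{(nm)^{-1/2}\}=o_P(\lambda_n)$. Hence $P(\widehat{\mathcal S}=\mathcal S)\to1$. On this event, $\widehat{\boldsymbol\beta}^{\mathrm P}$ is the estimator computed in the true submodel. That submodel satisfies (A1)–(A5), since the conditional density bounds in (A4) are preserved when irrelevant covariates are integrated out. Theorem 3 therefore applies to it. ∎
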